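# One-pass PAC learning in poly(d) stored examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A space-bounded learner is a PAC learner that sees each example once and keeps a number of them that depends on neither the accuracy $\varepsilon$ nor the confidence $\delta$.

We show that this restriction costs almost nothing in sample size. For halfspaces and for maximum classes of VC dimension $d$, we give a learner that stores $\mathrm{poly}(d)$ examples and reads $O((d+\log\frac1\delta)/\varepsilon)$ in expectation. This matches the optimal bound for unlimited memory. For every class of VC dimension $d$ and every fixed $\eta>0$, we give a learner that stores $\mathrm{poly}(d)$ examples and reads $O(d/\varepsilon^{1+\eta}+\frac1\varepsilon\log\frac1\delta)$. In the previous general bound, due to Ameur et al. (1996), the exponent of $1/\varepsilon$ grows with $d$. Finally, every VC class can be learned at the optimal sample size with $O_d((\log\log\frac1\varepsilon)^9)$ stored examples, where boosting by filtering stores order $\log\frac1\varepsilon$.

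## 1 Introduction

A PAC learner receives random examples labeled by an unknown concept and returns a hypothesis that probably has small error. Sample compression shows that the hypothesis can be described by a few of the examples. The compressor, however, chooses them with the whole sample in view. A learner reading a stream must decide what to keep before it has seen the rest.

We work in the realizable, distribution-free setting and measure memory in stored examples. This is the analogue for learning of the comparison model for data streams, and it does not depend on the precision of the data.

Formally, $\mathcal C\subseteq\{0,1\}^X$ is a class of VC dimension $d\ge1$. Examples $z=(x,c(x))$ arrive independently from a distribution $D$, where $D$ and $c\in\mathcal C$ are unknown. A *sample* is a finite set of examples labeled by some concept of $\mathcal C$. A *hypothesis* is a map $h:X\to\{0,1,\bot\}$. Its *error set* is $\mathrm{Err}(h)=\{(x,y):h(x)\ne y\}$, and its *error* is $D(\mathrm{Err}(h))$. The *majority* of a list of hypotheses returns the label given by more than half of them, and $\bot$ if there is none. Thus it errs exactly where at least half of the list errs.

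A learner with $M$ *cells* holds at most $M$ examples. It can fill a cell only by copying the current example or another cell. It also has $O(M)$ counters of $O(\log(Mn/\varepsilon))$ bits, where $n$ is the number of examples read so far. It may toss coins and compute freely, but only the cells and counters survive from one example to the next, and their final contents determine its hypothesis. For $\varepsilon,\delta\le1/2$, it is an *$(\varepsilon,\delta)$-learner* if for all $D$ and $c$ its error exceeds $\varepsilon$ with probability at most $\delta$. Its *sample size* is the expected number of examples it reads. For constant $\delta$, Markov's inequality turns this into a worst-case bound.

To avoid questions of measurability we take $X$ to be countable. No bound depends on its size. For halfspaces all our maps can be taken Borel, so the proofs apply over the reals too. In asymptotic bounds, $\log x$ means $\log_2\max\{x,2\}$.

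### 1.1 Previous work

Floyd [Flo89] studied learners that save at most $d$ examples, and proposed an iterative compression algorithm for maximum classes. We know of no sample bound for it that is polynomial in $d$ and $1/\varepsilon$.

Ameur, Fischer, Höffgen, and Meyer auf der Heide [AFHM96] characterized space-bounded learnability by a compression parameter. Their trial and error learner has that parameter in the exponent of its sample size. Every VC class has a bounded compression scheme by Moran and Yehudayoff [MY16], and one of size $O(d^2\log^2d)$ by Cai et al. [C+26]. Trial and error therefore learns every class with $\tilde O(d^2)$ cells and sample size $(d/\varepsilon)^{\tilde O(d^2)}$.

Polynomial sample sizes are available if memory may grow with $1/\varepsilon$. Boosting by filtering, due to Schapire [Sch90] and Freund [Fre95], keeps order $\log\frac1\varepsilon$ weak hypotheses or more. With unlimited memory the optimal sample size is $\Theta((d+\log\frac1\delta)/\varepsilon)$ [EHKV89, Han16].

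This leaves the question of whether memory independent of $\varepsilon$ is compatible with a sample size polynomial in $d$ and $1/\varepsilon$, let alone the optimal one. A polynomial size is easy to obtain for intersection-closed classes, where one keeps a spanning set [HSW90]. For classes with a small mistake bound one keeps the mistakes [Lit88]. To our knowledge the question has remained open in general, and even for halfspaces. The small-space linear programming algorithms of [CC07, AKZ19] do not answer it, since they read the same constraints many times.

### 1.2 Our results

We answer the polynomial question affirmatively for all VC classes, and the optimal one for halfspaces and maximum classes. The table gives our bounds for constant $\delta$. Smaller $\delta$ adds $O(\frac1\varepsilon\log\frac1\delta)$ to the sample size and no cells. Here $d^*<2^{d+1}$ is the dual VC dimension.

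| Class | Cells | Sample size | Statement |
|---|---|---|---|
| any | $O_\eta(d^4\log^4d)$ | $O_\eta(d/\varepsilon^{1+\eta})$ | Theorem 2.5 |
| halfspaces, maximum classes | $O(d^4\log^3d)$ | $O(d/\varepsilon)$ | Theorem 3.5 |
| any | $O(dd^*(\log\log\frac1\varepsilon)^9)$ | $O(d/\varepsilon)$ | Theorem 4.2 |

Section 2 gives the first learner, which is simple. Section 3 gives the second, which is our main result. Section 4 gives the third. Section 5 traces the origins of the techniques and states what remains open.

## 2 A simple space-bounded learner

Our first learner combines trial and error with boosting. We begin with the two components.

### 2.1 Two base learners

We use the $\varepsilon$-net theorem [BEHW89] in the following form, obtained by integrating its tail bound.

**Theorem 2.1.** *There is a constant $C_0\ge1$ with the following property. Let $\mathcal R$ be a family of sets of VC dimension at most $v$, where $v\ge1$, and put $\lambda_v(r)=C_0v\ln(e+r/v)$. Draw $r\ge0$ independent points from any distribution. The supremum of the probabilities of the sets in $\mathcal R$ that contain none of these points has expectation at most $\lambda_v(r)/(r+1)$.*

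For each sample $S$, fix a concept $\mathrm{Fit}(S)\in\mathcal C$ that is correct on $S$. We store this concept by storing $S$. By Theorem 2.1, fitting $O(\frac dq\log\frac1q)$ examples gives expected error at most $q$.

A *compression scheme of size $k$* reconstructs a hypothesis from at most $k$ examples and a string of at most $k$ bits. Every sample must have a subset and a string whose reconstruction is correct on the whole sample. By [C+26, Theorem 1.1], $\mathcal C$ has such a scheme with $2\le k=O(d^2\log^2d)$.

The next lemma is the method of [AFHM96], analyzed with the counting argument of [LW86].

**Lemma 2.2.** *For $q\le1/k$ there is a learner with $O(k)$ cells, expected error at most $q$, and sample size at most $q^{-C_1k}$, where $C_1$ is an absolute constant.*

*Proof.* A *trial* reads $k$ examples and picks $j\in\{0,\dots,k\}$ and a string of at most $k$ bits uniformly. It reconstructs a hypothesis from the string and the first $j$ examples. Call a hypothesis *good* if its error is at most $q/8$.

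For the analysis, draw $m=\lceil C\frac kq\ln\frac1q\rceil$ examples. There are at most $P=(m+1)^k2^{k+1}$ pairs consisting of a set of at most $k$ positions and a string. A fixed pair yields a hypothesis that is correct on all $m$ examples but not good with probability at most $(1-q/8)^{m-k}$. This is at most $1/(2P)$ for a large constant $C$.

Some pair is always correct on all $m$ examples. So some pair is good with probability at least $1/2$, and some fixed pair is good with probability at least $1/(2P)$. A trial is therefore good with probability at least
$$\pi=\frac1{2P(k+1)2^{k+1}}=q^{O(k)}.$$

After each trial, count its errors on $n=\lceil\frac{24}q\ln\frac4{\pi q}\rceil$ new examples, and return the hypothesis if there are at most $qn/4$. By Chernoff bounds, a good hypothesis passes with probability at least $1/2$, and one with error above $q/2$ passes with probability at most $\pi q/4$. Thus the expected number of trials is at most $2/\pi$, and the result has error above $q/2$ with probability at most $q/2$. ∎

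### 2.2 Boosting

The next two lemmas are standard forms of boosting the accuracy and the confidence [Sch90, Fre95].

**Lemma 2.3.** *Suppose a base learner has expected error at most $q<1$ and sample size at most $n_q$ on every distribution. For each integer $a\ge1$, there is a learner that stores the results of $2a$ calls to it, has expected error at most $(4q)^a$, and has sample size at most $2an_qq^{-a}$.*

*Proof.* Let $\nu_t(z)$ be the number of the first $t$ results that err on $z$. Put $w_t(z)=q^{-\min\{\nu_t(z),a\}}$ and $\Phi_t=\int w_t\,dD$. During call $t+1$, pass each example $z$ to the base learner with probability $q^aw_t(z)$. This lies in $[q^a,1]$, which gives the sample size.

The base learner sees the distribution $w_tD/\Phi_t$. Its error set therefore has expected $w_t$-weight at most $q\Phi_t$. Weights change only on this set, and by a factor of at most $1/q$. Hence $\mathbf E\Phi_{t+1}\le2\mathbf E\Phi_t$.

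We output the majority of the $2a$ results. It errs only where $w_{2a}=q^{-a}$, so its expected error is at most $q^a\,\mathbf E\Phi_{2a}\le(4q)^a$. ∎

**Lemma 2.4.** *An $(\varepsilon/4,1/3)$-learner with sample size $n$ yields an $(\varepsilon,\delta)$-learner with the same cells and sample size $O(n+\frac1\varepsilon\log\frac1\delta)$.*

*Proof.* In attempt $i=1,2,\dots$, run the learner and count its errors on $n_i=\lceil24(i+\ln\frac1\delta)/\varepsilon\rceil$ new examples. Stop if there are at most $\varepsilon n_i/2$. A hypothesis with error above $\varepsilon$ passes with probability at most $e^{-\varepsilon n_i/8}\le\delta e^{-i}$, and these bounds sum to less than $\delta$.

A hypothesis with error at most $\varepsilon/4$ fails with probability at most $e^{-\varepsilon n_i/12}<1/4$. So each attempt stops with probability at least $1/2$, and the sample size is at most $\sum_i2^{1-i}(n+n_i)$. ∎

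From now on we need only construct $(\varepsilon,1/3)$-learners.

### 2.3 Our learner

Trial and error is too slow to reach error $\varepsilon$, but it reaches a small power of $\varepsilon$ cheaply. From there, the number of boosting rounds needed does not depend on $\varepsilon$.

**Theorem 2.5.** *Fix $\eta\in(0,1]$. Every class of VC dimension $d$ has an $(\varepsilon,\delta)$-learner with $O_\eta(d^4\log^4d)$ cells and sample size $O_\eta(d/\varepsilon^{1+\eta})+O(\frac1\varepsilon\log\frac1\delta)$.*

*Proof.* It suffices to reach expected error $\varepsilon_0=\varepsilon/3$. Put
$$q_0=2^{-8/\eta},\qquad q_1=\varepsilon_0^{\,\eta/(3(C_1+1)k)}.$$
We apply Lemma 2.3 with some $q\le q_0$ and with $a=\lceil\ln\frac1{\varepsilon_0}/\ln\frac1{4q}\rceil$. Then $(4q)^a\le\varepsilon_0$. Also $\ln\frac1q\le(1+\frac\eta3)\ln\frac1{4q}$, so the sample size is at most
$$2a\,(n_q/q)\,\varepsilon_0^{-1-\eta/3}.$$

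If $q_1\le\min\{q_0,1/k\}$, use Lemma 2.2 with $q=q_1$. Then $n_q/q\le\varepsilon_0^{-\eta/3}$ and $a=O(k/\eta)$, so we use $O_\eta(k^2)$ cells.

Otherwise $\ln\frac1{\varepsilon_0}=O_\eta(k\log k)$, and we use Fit with $q=q_0$. Then $n_q/q=O_\eta(d)$ and $a=O_\eta(k\log k)$, so we use $O_\eta(dk\log k)$ cells.

In both cases $a=O(\log\frac1\varepsilon)=O_\eta(\varepsilon^{-\eta/3})$, which gives the sample size. ∎

### 2.4 Caveats

This learner has two drawbacks. Its memory grows without bound as $\eta\to0$, so it never reaches the rate $1/\varepsilon$. It also keeps every hypothesis it has boosted, and avoids $\log\frac1\varepsilon$ of them only by wasting examples on blind search. To reach the optimal rate, we will run order $\log\frac1\varepsilon$ rounds and forget nearly all of them.

## 3 An optimal space-bounded learner

Our learner works in rounds of geometrically growing length. A round starts from a few examples that stand in for everything read so far. It catches a bounded number of examples on which their hypothesis $g$ errs. It then learns again from scratch, by a recursive call that must respect the caught examples. The result replaces $g$.

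The recursive call has rounds of its own, so the stack could apparently become as deep as the number of rounds. We prevent this by hiding from the call every further example on which $g$ errs. Each suspended call then contributes a different indispensable example to the innermost hypothesis, which bounds the depth. The hidden examples do little harm, because the caught ones form a net for them.

This gives sample size $\mathrm{poly}(d)/\varepsilon$. A separate step reduces the factor to $O(d)$.

### 3.1 Algorithm description

A *local scheme of size $k\ge d$* assigns a hypothesis $h[S]$ to every sample $S$ so that:

1. $h[S]$ is correct on $S$.
2. (Locality.) If $S\subseteq S'$ and $h[S]$ is correct on $S'$, then $h[S']=h[S]$.
3. Every $S$ has a *basis*, that is, a subset $B$ with $|B|\le k$ and $h[B]=h[S]$.
4. The sets $\mathrm{Err}(h[S])$ form a family of VC dimension at most $k$.

The first three conditions describe a violator space [GMRŠ08]. We have two examples in mind.

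*Halfspaces.* Halfspaces in $\mathbb R^{d-1}$ have VC dimension $d$. Map an example $(x,y)$ to $u=(2y-1)(x,1)\in\mathbb R^d$. Let $w[S]$ be the shortest vector with $\langle w,u\rangle\ge1$ for all examples of $S$. It exists because a finite sample is strictly separable, and it is unique. Let $h[S](x)$ be $1$ if $\langle w[S],(x,1)\rangle\ge1$, be $0$ if this product is at most $-1$, and be $\bot$ otherwise.

Conditions 1 and 2 are immediate. By the optimality conditions, $w[S]$ is a nonnegative combination of tight vectors $u$. By Carathéodory's theorem $d$ of them suffice, and these form a basis. The error sets are halfspaces in $u$. So this scheme has size $d+1$.

*Maximum classes.* A class on a finite domain is *maximum* if it has $\sum_{i\le d}\binom{|X|}i$ concepts. Such a class has a representation map [KW07, CCMW22]. This assigns to each concept a set of at most $d$ points so that, for every sample $S$, exactly one concept correct on $S$ has all its assigned points in $S$. Let $h[S]$ be that concept. Uniqueness gives conditions 2 and 3, so this scheme has size $d$.

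We read the stream through one primitive. For a set $R$ of examples, a real $n>0$ and an integer $s\ge1$, the operation $\mathrm{Catch}(R,n,s)$ reads $\lfloor n\rfloor$ examples and returns the first $s$ that lie in $R$, or all of those in $R$ if there are fewer.

Let $\rho=k+2$. Let $s$ be the least positive integer with $\lambda_k(s)\le s/\rho^2$, and write $\lambda=\lambda_k(s)$. Then $s=O(k^3\log k)$ and $\lambda=O(k\log k)$.

The following procedure takes a stored sample $F$, a set $A$ of *visible* examples, and a number of rounds $\ell$.

```
Refine(F, A, ℓ):
    B ← ∅
    for t = 1, …, ℓ:
        g ← h[F ∪ B]
        V ← Catch(A ∩ Err(g), ρ^t, s)
        if V ≠ ∅:
            B' ← Refine(F ∪ B ∪ V, A \ Err(g), t)
            B  ← a basis of F ∪ B ∪ V ∪ B'
    return B
```

The *answer* of a call is $h[F\cup B]$ for the returned $B$. The outermost call has depth $0$, and all examples are visible to it. The sets $A$ need no storage, since the hypotheses $g$ of the suspended calls determine them.

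### 3.2 Error analysis

We first bound the error left after a catch. We then bound the depth of the recursion, and use both bounds in an induction.

Let $\mathcal H$ be a family of hypotheses whose error sets have VC dimension at most $v$. Define
$$\mathrm{miss}(R,V)=\sup\{D(R\cap\mathrm{Err}(h)):h\in\mathcal H\text{ is correct on }V\}.$$
Because of the supremum, this also covers hypotheses chosen after $V$ is known.

**Lemma 3.1.** *If $V=\mathrm{Catch}(R,n,s)$, then*
$$\mathbf E\,\mathrm{miss}(R,V)\le\lambda_v(s)\left(\frac{D(R)}s+\frac1n\right).$$

*Proof.* Assume $D(R)>0$. Let $Y$ be the number of examples read that lie in $R$, and let $r=\min\{Y,s\}$. Given $Y$, the examples kept are $r$ independent draws from $D$ conditioned on $R$. By Theorem 2.1 the expectation is at most $D(R)\lambda_v(s)\,\mathbf E\frac1{r+1}$.

Now $\frac1{r+1}\le\frac1s+\frac1{Y+1}$. Since $Y$ is binomial,
$$\mathbf E\frac1{Y+1}\le\frac1{(\lfloor n\rfloor+1)D(R)}\le\frac1{nD(R)}.\qquad∎$$

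**Lemma 3.2.** *No call of Refine has depth greater than $k$.*

*Proof.* The arguments $F',A'$ of a child satisfy $F'\cup A'\subseteq F\cup B\cup A$. By induction over the execution, every call therefore maintains $B\subseteq F\cup A$, and $F'\cup A'\subseteq F\cup A$.

Consider a call of depth $j$ with first argument $S$. For $0\le i<j$, let $F_i,A_i,B_i,V_i,g_i$ be the current values in its ancestor of depth $i$. By the previous paragraph,
$$F_i\cup B_i\cup V_i\;\subseteq\;S\;\subseteq\;F_i\cup B_i\cup V_i\cup(A_i\setminus\mathrm{Err}(g_i)).$$
The hypothesis $g_i=h[F_i\cup B_i]$ is correct on $F_i\cup B_i$ and errs on all of the nonempty set $V_i$. So $S\setminus V_i$ contains $F_i\cup B_i$, and $g_i$ is correct on it. Locality gives $h[S\setminus V_i]=g_i$.

Let $K$ be a basis of $S$. If $K$ missed $V_i$, then locality applied to $K\subseteq S\setminus V_i$ would give $h[S\setminus V_i]=h[K]=h[S]$. This is impossible, since $h[S]$ is correct on $V_i$ and $g_i$ is not. So $K$ meets every $V_i$.

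For $i<i'$ we have $V_i\subseteq\mathrm{Err}(g_i)$ and $V_{i'}\subseteq A_{i'}\subseteq A_i\setminus\mathrm{Err}(g_i)$. The sets $V_i$ are thus disjoint, and $j\le|K|\le k$. ∎

Put $\theta=\rho/(\rho-1)=1+\frac1{k+1}$. Define $a_{k+1}=0$ and $a_j=\theta(1+a_{j+1})$ for $0\le j\le k$. Then
$$a_0=\theta+\dots+\theta^{k+1}\le e(k+1).$$

**Lemma 3.3.** *Condition on the history before a call $\mathrm{Refine}(F,A,\ell)$ of depth $j$. The call and its descendants read at most $a_j\rho^\ell$ examples, and its answer $h$ satisfies*
$$\mathbf E\,D(A\cap\mathrm{Err}(h))\le\lambda a_j\rho^{-\ell}.$$

*Proof.* We use downward induction on $j$. At depth $k$ there are no children, which agrees with $a_{k+1}=0$.

Round $t$ reads at most $(1+a_{j+1})\rho^t$ examples. The sum over $t\le\ell$ is at most $\theta(1+a_{j+1})\rho^\ell=a_j\rho^\ell$.

Let $\xi_t$ be the expectation of $D(A\cap\mathrm{Err}(h[F\cup B]))$ after round $t$. We show that $\xi_t\le\lambda a_j\rho^{-t}$. This holds for $t=0$ because $\lambda a_j\ge1$.

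Let $g$ and $g'$ be the hypotheses before and after round $t$. If $V$ is empty then $g'=g$. Otherwise locality shows that $g'$ is the answer of the child. In both cases $g'$ is correct on $V$. We split its error into two parts.

- On $A\cap\mathrm{Err}(g)$, Lemma 3.1 bounds the expected error by $\xi_{t-1}/\rho^2+\lambda\rho^{-t}$.
- On $A\setminus\mathrm{Err}(g)$, the error is zero if $V$ is empty. Otherwise its expectation is at most $\lambda a_{j+1}\rho^{-t}$, by the claim for the child.

Therefore
$$\xi_t\le\lambda\rho^{-t}\left(\frac{a_j}\rho+1+a_{j+1}\right)=\lambda a_j\rho^{-t}.\qquad∎$$

There is no union bound over rounds in this proof. A catch of bounded size can fail to be a net, but the effect of a failure shrinks by $\rho^2$ per round while the target error shrinks only by $\rho$.

### 3.3 Removing the overhead

We state the last step generally, since section 4 also needs it. Let the error sets of $\mathcal H$ have VC dimension at most $v$, where $v\ge d$.

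A *rough learner with overhead $\Lambda\ge v$* takes a stored sample $F$ from the stream and a number $p\ge\varepsilon/20$. It has sample size at most $\Lambda/p$. It returns a list of members of $\mathcal H$, each correct on $F$, whose majority has expected error at most $p$. For $p\ge1$ it can return any member correct on $F$ without reading anything.

Refine is a rough learner whose lists have length one. For $p<1$, take the least $\ell$ with $\rho^\ell\ge\lambda a_0/p$. Lemma 3.3 then gives $v=k$ and
$$\Lambda=\rho\lambda a_0^2=O(k^4\log k).\tag{1}$$

**Lemma 3.4.** *A rough learner yields an $(\varepsilon,1/3)$-learner with sample size $O(v/\varepsilon)$. This learner makes $T+1$ calls, where $T=O(\log(\Lambda/v))$, each with $|F|=O(v)$. It stores their results and $O(\Lambda(T+1)^2)$ other examples.*

*Proof.* Let $T\ge0$ be least with $2^Tv\ge(T+1)\Lambda$. Then $2^Tv\le2(T+1)\Lambda$. Put $p=2^T\varepsilon/20$, and choose $\sigma=O(v)$ with $\lambda_v(\sigma)\le\sigma/8$.

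We first find hypotheses that rarely all err together. Call the rough learner on $(\emptyset,p)$. Let $g_0$ be the majority of its list, and let $R_0=\mathrm{Err}(g_0)$. For $t=1,\dots,T$, let
$$V_t=\mathrm{Catch}(R_{t-1},\,\sigma2^t/p,\,\sigma).$$
Call the rough learner on $(V_t,p)$, let $g_t$ be the majority, and put $R_t=R_{t-1}\cap\mathrm{Err}(g_t)$.

On each example of $R_t$, at least half of the $t$-th list errs. All members of that list are correct on $V_t$, so averaging gives $D(R_t)\le2\,\mathrm{miss}(R_{t-1},V_t)$. By Lemma 3.1,
$$\mathbf ED(R_t)\le\tfrac14\mathbf ED(R_{t-1})+\tfrac14p2^{-t}.$$
By induction $\mathbf ED(R_t)\le p2^{-t}$. Hence $D(R_T)\le\varepsilon/2$ with probability at least $0.9$. The calls read at most $(T+1)\Lambda/p\le20v/\varepsilon$ examples in expectation, and the catches read at most $40\sigma/\varepsilon$.

Let $W\subseteq X$ be the set of points where $g_0,\dots,g_T$ do not all return the same label from $\{0,1\}$. Outside $W$ we predict the common label, and so err only on $R_T$. At each point of $W$ some $g_t$ errs, so the expected probability of $W$ is at most $(T+1)p$.

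It remains to learn on $W$. Replace every example outside $W$ by one dummy example $(*,0)$. The resulting class on $W\cup\{*\}$ has VC dimension at most $d$. By Hanneke's theorem [Han16], some function of $N=O(d/\varepsilon)$ such examples has error at most $\varepsilon/2$ with probability at least $0.9$.

We read $N$ examples and store those in $W$ together with their positions, which determines that function. We give up if there are more than
$$10N(T+1)p=O\big(v2^T(T+1)\big)=O\big(\Lambda(T+1)^2\big)$$
of them. By Markov's inequality this has probability at most $0.1$. The three failure probabilities sum to less than $1/3$. ∎

### 3.4 Space and time complexity

By Lemma 3.2, at most $k+1$ calls of Refine are open at once. Each adds $O(s+k)$ examples and $O(1)$ counters to those of its parent. So Refine uses $|F|+O(k^4\log k)$ cells, and its answer occupies at most $|F|+k$. By (1), Lemma 3.4 has $T=O(\log k)$ and adds $O(k^4\log^3k)$ cells. With Lemma 2.4 this proves our main result.

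**Theorem 3.5.** *A class with a local scheme of size $k$ has an $(\varepsilon,\delta)$-learner with $O(k^4\log^3k)$ cells and sample size $O((k+\log\frac1\delta)/\varepsilon)$. In particular, halfspaces and maximum classes of VC dimension $d$ are learnable with $O(d^4\log^3d)$ cells and sample size $O((d+\log\frac1\delta)/\varepsilon)$.*

For halfspaces the learner is also efficient. Computing $w[S]$ is a convex quadratic program, and a basis is found by discarding examples whose removal leaves $w[S]$ unchanged. Every round of Refine reads at least one example, and Hanneke's learner solves polynomially many consistency problems. On rational data the expected time is therefore polynomial in $d$, $1/\varepsilon$, $\log\frac1\delta$ and the bit length of an example.

## 4 An optimal learner for arbitrary classes

Without a local scheme we have no analogue of Lemma 3.2. We instead build a rough learner for $\mathcal H=\mathcal C$ whose recursion is shallow by design. Its lower levels square the error and increase the overhead. Its upper levels halve the overhead.

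We keep the lists short as in [MY16]. Let $d^*\ge1$ bound the VC dimension of the sets $\{c\in\mathcal C:c(x)=1\}$, $x\in X$. The approximation theorem [LLS01], applied to these sets, gives the following. For each $m$ there is $K=O(d^*m^2)$ such that any list of concepts can be *thinned* to $K$ of its members, repetitions allowed, while the fraction that errs on any example changes by at most $1/m$.

### 4.1 Algorithm description

Let $L=\lceil\log_2\log_2(20/\varepsilon)\rceil$. Let $m$ be the least positive integer with $m\ge8J$, where $J=L+\lceil L\log_2(3m^2)\rceil$. Then $m=O(L\log L)$.

Let $p_0=1/(12m^2)$, and choose $n_0=O(dm^2\log m)$ with $\lambda_d(n_0)/(n_0+1)\le p_0$. In this section $s=O(dm^3\log m)$ is chosen so that $\lambda=\lambda_d(s)$ is at most $s/(16m^3)$. Thus $\lambda=O(d\log m)$.

For a list $\mu$, let $\mathrm{Bad}_j(\mu)$ be the set of examples on which at least a fraction $\frac14+\frac{2j}m$ of $\mu$ errs.

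The procedure $\mathrm{Vote}(j,p,F)$ returns a list of $K$ concepts that are correct on $F$. If $p\ge p_0$, it reads $n_0$ examples $S$ and returns $K$ copies of $\mathrm{Fit}(F\cup S)$. Otherwise it obtains lists $\mu_1,\dots,\mu_m$ in turn, concatenates them, and thins the result.

Write $U_i=\bigcup_{i'\le i}\mathrm{Bad}_{j-1}(\mu_{i'})$, with $U_0=\emptyset$. The list $\mu_i$ is obtained as follows.

- **Lower levels, $j\le L$.** Put $q=\sqrt{p/(3m^2)}$. Run $\mathrm{Vote}(j-1,q,F)$ on a filtered stream. The filter passes every example in $U_{i-1}$, and passes each other example with probability $\omega=mq$.
- **Upper levels, $j>L$.** Put $q=2mp$. Let $V_i=\mathrm{Catch}(U_{i-1},8m\lambda/p,s)$, and run $\mathrm{Vote}(j-1,q,F\cup V_i)$.

The outermost call is $\mathrm{Vote}(J,p,F)$ with $\varepsilon/20\le p<1$.

Whenever we recurse we have $p<p_0$, so $q<1$ and $\omega<1$. An upper level increases $p$, and a lower level replaces $3m^2p$ by its square root. A call with $j=0$ therefore has $3m^2p\ge(\varepsilon/20)^{2^{-L}}\ge\frac12$ and does not recurse.

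### 4.2 Error analysis

Let $\Gamma=\max\{n_0,8m^2\lambda\}=O(dm^2\log m)$. Put $\Lambda_j=(3m^2)^j\Gamma$ for $j\le L$, and $\Lambda_j=\Lambda_{j-1}/2+\Gamma$ for $j>L$. Our choice of $J$ gives $\Lambda_J\le3\Gamma$.

**Lemma 4.1.** *Suppose a call $\mathrm{Vote}(j,p,F)$ in this recursion reads from a distribution $P$. Then it reads at most $\Lambda_j/p$ examples in expectation, and its result $\mu$ satisfies $\mathbf EP(\mathrm{Bad}_j(\mu))\le p$.*

*Proof.* If $p\ge p_0$, this follows from Theorem 2.1 and $n_0\le\Lambda_j/p$. Otherwise we use induction on $j$. Write $B_i=\mathrm{Bad}_{j-1}(\mu_i)$.

Suppose an example lies in at most one $B_i$. The fraction of the concatenation that errs on it is then less than $\frac14+\frac{2(j-1)}m+\frac1m$, and thinning adds at most $\frac1m$. Hence
$$P(\mathrm{Bad}_j(\mu))\le\sum_{i=1}^mP(B_i\cap U_{i-1}).$$
We show that each term has expectation at most $p/m$.

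At a lower level, the $i$-th filter passes an example with overall probability $Z_i$, where $\omega\le Z_i\le\omega+P(U_{i-1})$. The inductive claim for the filtered distribution gives
$$\mathbf E\big[P(B_i\cap U_{i-1})+\omega P(B_i\setminus U_{i-1})\big]\le q\,\mathbf EZ_i.\tag{2}$$
Put $u_i=\omega+\mathbf EP(U_i)$. The second term of (2) gives $u_i\le(1+\frac1m)u_{i-1}$, so $u_i\le e\omega$ for $i\le m$. The first term then gives
$$\mathbf EP(B_i\cap U_{i-1})\le e\omega q=emq^2\le p/m.$$
The expected number of examples read is at most $m\Lambda_{j-1}/(q\omega)=3m^2\Lambda_{j-1}/p=\Lambda_j/p$.

At an upper level, $\mathbf EP(U_{i-1})\le mq=2m^2p$. Every member of $\mu_i$ is correct on $V_i$, and at least a quarter of them err on each example of $B_i$. So $P(B_i\cap U_{i-1})\le4\,\mathrm{miss}(U_{i-1},V_i)$, with miss measured under $P$. Lemma 3.1 bounds the expectation by
$$4\lambda\left(\frac{2m^2p}s+\frac p{8m\lambda}\right)\le\frac pm.$$
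The expected number of examples read is at most $m\Lambda_{j-1}/q+8m^2\lambda/p\le\Lambda_j/p$. ∎

### 4.3 Space complexity

Since $\frac14+\frac{2J}m\le\frac12$, the majority of $\mu$ errs only on $\mathrm{Bad}_J(\mu)$. So Vote is a rough learner with $v=d$ and overhead $3\Gamma$. Lemma 3.4 calls it with $|F|=O(d)$.

Each concept is stored as at most $|F|+Js+n_0=O(dm^4\log m)$ examples. There are at most $J+1$ open calls, and each holds $O(mK)$ concepts. The total is $O(dd^*m^8\log m)=O(dd^*L^9)$ cells. Lemma 3.4 adds $O(\log m)$ lists and $O(\Gamma\log^2m)$ examples, which fit within this bound. With Lemma 2.4 we obtain the following.

**Theorem 4.2.** *Every class of VC dimension $d$ and dual VC dimension at most $d^*$ has an $(\varepsilon,\delta)$-learner with $O(dd^*(\log\log\frac1\varepsilon)^9)$ cells and sample size $O((d+\log\frac1\delta)/\varepsilon)$.*

## 5 Discussion

The closest relatives of Refine are randomized algorithms for linear programming. The fact that a set of violators must meet a basis is due to Clarkson [Cla95], and recursion on forced basis elements is used by Matoušek, Sharir, and Welzl [MSW96]. Those algorithms return repeatedly to one fixed set of constraints. Each of our calls sees new constraints and can store only a few of the violators. Hiding the others makes the stored set the complete set of violators within the subproblem, which restores Clarkson's argument.

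Lemmas 3.2 and 3.3 make no use of labels. They apply equally to a linear program with random constraints, or to any violator space whose violator sets have bounded VC dimension.

Three other techniques come from earlier work:

1. Felber and Ostrovsky [FO15] summarize quantiles in geometrically growing stages, each started from a summary of the one before. Old failures are diluted, so no union bound over all stages is needed. Lemma 3.3 uses this technique.
2. Intersecting error regions to remove a logarithm from the sample size, as in Lemma 3.4, goes back to Simon [Sim15] and Hanneke [Han16].
3. The lower levels of Vote combine Schapire's recursive boosting [Sch90] with the thinning of [MY16], in the merge-and-reduce pattern of Munro and Paterson [MP80].

For arbitrary classes we do not obtain the optimal sample size and memory independent of $\varepsilon$ at the same time. Theorem 2.5 gives up a factor $\varepsilon^{-\eta}$ in the first. Theorem 4.2 gives up a power of $\log\log\frac1\varepsilon$ in the second, along with the factor $d^*$. We do not know whether either loss is necessary. We also do not know whether Theorem 3.5 holds with $O(d)$ cells, which would match Floyd's budget up to a constant.

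## References

[AFHM96] F. Ameur, P. Fischer, K.-U. Höffgen, and F. Meyer auf der Heide. Trial and error: a new approach to space-bounded learning. *Acta Informatica* 33, 1996.

[AKZ19] S. Assadi, N. Karpov, and Q. Zhang. Distributed and streaming linear programming in low dimensions. *PODS*, 2019.

[BEHW89] A. Blumer, A. Ehrenfeucht, D. Haussler, and M. K. Warmuth. Learnability and the Vapnik–Chervonenkis dimension. *J. ACM* 36, 1989.

[C+26] Y. Cai, V. Gupta, Y. Jiang, C. Liaw, A. Mehta, S. Moran, G. Velegkas, D. Wang, and M. K. Warmuth. Near-quadratic sample compression for all VC classes. arXiv:2611.25011, 2026.

[CC07] T. M. Chan and E. Y. Chen. Multi-pass geometric algorithms. *Discrete Comput. Geom.* 37, 2007.

[CCMW22] J. Chalopin, V. Chepoi, S. Moran, and M. K. Warmuth. Unlabeled sample compression schemes and corner peelings for ample and maximum classes. *J. Comput. Syst. Sci.* 127, 2022.

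[Cla95] K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM* 42, 1995.

[EHKV89] A. Ehrenfeucht, D. Haussler, M. Kearns, and L. Valiant. A general lower bound on the number of examples needed for learning. *Inform. Comput.* 82, 1989.

[Flo89] S. Floyd. Space-bounded learning and the Vapnik–Chervonenkis dimension. *COLT*, 1989.

[FO15] D. Felber and R. Ostrovsky. A randomized online quantile summary in $O(\frac1\varepsilon\log\frac1\varepsilon)$ words. arXiv:1503.01156, 2015.

[Fre95] Y. Freund. Boosting a weak learning algorithm by majority. *Inform. Comput.* 121, 1995.

[GMRŠ08] B. Gärtner, J. Matoušek, L. Rüst, and P. Škovroň. Violator spaces: structure and algorithms. *Discrete Appl. Math.* 156, 2008.

[Han16] S. Hanneke. The optimal sample complexity of PAC learning. *JMLR* 17, 2016.

[HSW90] D. Helmbold, R. Sloan, and M. K. Warmuth. Learning nested differences of intersection-closed concept classes. *Machine Learning* 5, 1990.

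[KW07] D. Kuzmin and M. K. Warmuth. Unlabeled compression schemes for maximum classes. *JMLR* 8, 2007.

[Lit88] N. Littlestone. Learning quickly when irrelevant attributes abound. *Machine Learning* 2, 1988.

[LLS01] Y. Li, P. M. Long, and A. Srinivasan. Improved bounds on the sample complexity of learning. *J. Comput. Syst. Sci.* 62, 2001.

[LW86] N. Littlestone and M. K. Warmuth. Relating data compression and learnability. Manuscript, 1986.

[MP80] J. I. Munro and M. S. Paterson. Selection and sorting with limited storage. *Theoret. Comput. Sci.* 12, 1980.

[MSW96] J. Matoušek, M. Sharir, and E. Welzl. A subexponential bound for linear programming. *Algorithmica* 16, 1996.

[MY16] S. Moran and A. Yehudayoff. Sample compression schemes for VC classes. *J. ACM* 63, 2016.

[Sch90] R. E. Schapire. The strength of weak learnability. *Machine Learning* 5, 1990.

[Sim15] H. U. Simon. An almost optimal PAC algorithm. *COLT*, 2015.
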